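\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\title{Thermodynamic Topological Classes of Rotating Dyonic Black Holes with NUT-Charge in the Canonical Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We obtain in closed form the thermodynamic topological number $W$ of the dyonic Kerr-Newman-NUT(-AdS) black hole at fixed temperature, angular momentum and charges. The rotation parameter replaces the auxiliary angle of the usual treatment. The known charge-dependent transition of the Reissner-Nordstr\"om-NUT-AdS black hole is the zero-spin edge of an exact, temperature-dependent transition surface. The Kerr-NUT black hole has $W=-1$ for every angular momentum, instead of the value $0$ found at fixed rotation parameter. With both charges present, the values $W=-2$ and $W=+2$ occur, which lie outside the four universal classes.}

\begin{document}
\maketitle
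\flushbottom

\section{Introduction}\label{sec:intro}
At a given temperature a black hole may have several equilibrium states, some stable and some not. Wei, Liu and Mann identified these states with the zeros of a vector field built from the off-shell free energy, and used the total winding number $W$ to classify them~\cite{WLM1}. The stability of the smallest and largest states refines this into four universal classes, $W^{1-}$, $W^{0+}$, $W^{0-}$ and $W^{1+}$, all with $|W|\leq1$~\cite{WLM2}. Further classes and subclasses~\cite{WLWM} have since been found, as well as transitions in which $W$ changes with temperature~\cite{trans} because a state leaves through the boundary of the state space~\cite{proj}.

Lorentzian NUT spacetimes were first classified by Wu~\cite{Wu1,Wu2}. Azreg-A\"{\i}nou and Rizwan~\cite{AR} treated six families analytically, with the Poincar\'e-Hopf theorem on a cylinder. They assigned $W=0$ to all charged or rotating solutions without cosmological constant. They also discovered that the Reissner-Nordstr\"om-NUT-AdS black hole passes from $W=0$ to $W=1$ when its charge parameter reaches $q_c$, where
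\begin{equation}\label{qc}
q_c^2=n^2+3n^4/\ell^2 ,
\end{equation}
$n$ is the NUT charge and $\ell$ the AdS radius. This is the picture given in the recent review~\cite{review}, which also records a positive $W$ at large magnetic charge; see also~\cite{hot}.

The classification of~\cite{AR} holds fixed the rotation and charge parameters of the metric. When $n\neq0$ these are not the quantities in the first law, because the Misner strings carry angular momentum and charge~\cite{HKM,BGHK,BGK}. Free-energy curves at fixed angular momentum were plotted for some parameter values in~\cite{BGK}, but to our knowledge the topological number in that ensemble has not been determined.

We determine it here, for arbitrary angular momentum and both charges, outside an explicit exceptional set of measure zero. The free energy is then a function of two physical variables, the horizon radius and the rotation parameter, and its gradient needs no auxiliary angle. Gradients in several physical variables have been used for grand canonical ensembles in~\cite{Nam}. Our main result is the formula~\eqref{main}. It contains the transition of~\cite{AR} as a special case, changes three of the six entries of that classification, and gives values of $W$ that the four classes do not allow. For rotating AdS solutions we must choose a normalization of time, and the formula counts only Lorentzian metrics in the range~\eqref{range}. Neither qualification affects the six families of~\cite{AR}.

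In Sec.~\ref{secT} we give the rules by which we count indices. In Sec.~\ref{secF} we construct the free energy and relate winding numbers to stability. The classification is stated and proved in Sec.~\ref{secTTC} and applied in Sec.~\ref{secAp}. We conclude in Sec.~\ref{secConc}. The first law is verified in an appendix.

\section{Preliminaries: Topology}\label{secT}
We work in the half-plane $r\geq0$ with coordinates $(r,a)=(R\cos\Theta,R\sin\Theta)$. Let $\mathcal D$ be a half-annulus $0<R_1\leq R\leq R_2$, and let $\phi=(\phi^r,\phi^a)=\nabla F$ be smooth on $\mathcal D$ and nonzero on $\partial\mathcal D$. The total index ${\rm Ind}(\mathcal D)$ is the number of turns made by $\phi$ as $\partial\mathcal D$ is traversed counterclockwise. If the zeros are isolated, it is the sum of their indices. The index of a nondegenerate zero is the sign of the Hessian determinant of $F$ in any coordinates~\cite{Milnor}.

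Following an idea that goes back to Morse~\cite{Morse}, we read the total index from a few boundary points. Let $\alpha$ be the angle from the radial field $\rho=(r,a)$ to $\phi$, and call a point \emph{aligned} if $\phi=\mu\rho$ there with $\mu>0$. Since $\rho$ makes no net turn along $\partial\mathcal D$, ${\rm Ind}(\mathcal D)$ is the net number of times that $\alpha$ increases through a multiple of $2\pi$. Such passages occur only at aligned points, and there are two kinds.

\paragraph{Rule 1:} The axis $r=0$ is traversed with $a$ decreasing. A point on it is aligned if $\phi^r=0$ and $a\phi^a>0$. There $d\alpha/da=-\partial_a\phi^r/\phi^a$, so if $\partial_a\phi^r\neq0$ the point contributes ${\rm sgn}(a\,\partial_a\phi^r)$.

\paragraph{Rule 2:} On an arc we have $\partial_\Theta F=R\,\|\phi\|\sin\alpha$. An aligned point with $\partial_\Theta^2F\neq0$ therefore contributes ${\rm sgn}\,\partial^2_\Theta F$ on the arc $R=R_2$, where $\Theta$ increases, and $-{\rm sgn}\,\partial^2_\Theta F$ on the arc $R=R_1$.

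\section{Preliminaries: Thermodynamics}\label{secF}
\subsection{The solution}
Throughout, $n\neq0$ and $0<\ell\leq\infty$. We write the dyonic Kerr-Newman-NUT-AdS solution~\cite{GP,BGK}, with symmetric Misner strings, as
\begin{align}
ds^2&=-\frac{\Delta}{\Sigma}\,u^2+\frac{P\sin^2\theta}{\Sigma}\big[a\,dt-(r^2+a^2+n^2)d\varphi\big]^2+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{d\theta^2}{P}\Big),\label{metric}\\
\mathcal A&=-\frac{er-g(n+a\cos\theta)}{\Sigma}\,u-g\cos\theta\,d\varphi ,\nonumber
\end{align}
where $u=dt+(2n\cos\theta-a\sin^2\theta)d\varphi$, $\Sigma=r^2+(n+a\cos\theta)^2$ and
\begin{align}
\Delta&=(a^2-n^2)\Big(1+\frac{a^2+3n^2}{\ell^2}\Big)+e^2+g^2-2mr+\Big(1+\frac{2a^2+6n^2}{\ell^2}\Big)r^2+\frac{r^4}{\ell^2},\nonumber\\
P&=1+\frac{a^2\sin^2\theta-4an\cos\theta}{\ell^2}.
\end{align}
The constants $e$ and $g$ are the asymptotic charges. If $a=0$ or $\ell=\infty$ this is the usual form of the solution. Otherwise it differs from the usual form by a rescaling given in the appendix. The rescaling keeps the generators $\partial_t\mp\partial_\varphi/(2n)$ of the Misner strings fixed at fixed $n$, and for $n=0$ it is the normalization of~\cite{Gao}. Other prescriptions exist for the rotating AdS case~\cite{RR,WW}.

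From now on $r$ denotes the horizon radius. As in~\cite{AR}, we admit all $r>0$, with no condition on the sign of $m$. We set
\begin{equation}
\sigma=r^2+a^2+n^2,\quad X=\sigma-2a^2,\quad Y=\sigma-2n^2,\quad D=1-\frac{4n^2a^2}{\sigma^2},\quad A=1+\frac{\sigma+2n^2}{\ell^2}.
\end{equation}
These satisfy
\begin{equation}\label{ids}
X+Y=2r^2,\qquad \sigma^2D=Y^2+4n^2r^2=2r^2\sigma-XY .
\end{equation}
The entropy, angular velocity, electric potential and electric flux through the horizon are~\cite{BGK}
\begin{equation}\label{SQ}
S=\pi\sigma,\qquad \Omega=\frac a\sigma,\qquad \Phi=\frac{er-gn}{\sigma},\qquad Q=\frac{eY-2gnr}{\sigma D}.
\end{equation}
Eliminating $m$ from $T=\Delta'/(4\pi\sigma)$ gives
\begin{equation}\label{T}
T=\frac{XA+2r^2\sigma/\ell^2-e^2-g^2}{4\pi r\sigma}.
\end{equation}
Since $\Delta$ is strictly convex, a root with $T>0$ is the outermost horizon.

\subsection{The off-shell free energy}
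We fix $\ell$, the Misner potential $1/(8\pi n)$, the horizon charge $Q$ and the magnetic charge $g$. These are variables of the first law in Sec.~3.2 of~\cite{BGK}. By $Q=g=0$ we mean the vacuum family, $e=0$. In the other cases~\eqref{SQ} gives, for $Y\neq0$,
\begin{equation}\label{e}
e=\frac{QY}{\sigma}+\frac{2nrb}{Y},\qquad b\equiv g+\lambda,\qquad \lambda\equiv\frac{2nQr}{\sigma}.
\end{equation}
Let $G$ be the free energy obtained from the Euclidean action. We show in the appendix that
\begin{equation}\label{H}
H\equiv G+TS+\Phi Q=\frac{rA}{2}+\frac{rQ^2Y}{2\sigma^2}-\frac{ngQ}{\sigma}+\frac{rb^2}{2Y}
\end{equation}
obeys $dH=T\,dS-\mathcal J\,d\Omega+\Phi\,dQ$, with
\begin{equation}\label{J}
\mathcal J=\frac{a\sigma}{2r}\,\mathcal B,\qquad \mathcal B=A+\frac{Q^2Y}{\sigma^2}+\frac{b(b+2\lambda)}{Y}.
\end{equation}
Thus $\mathcal J=-\partial G/\partial\Omega$ is the angular momentum. It is the quantity $\tilde J$ of~\cite{BGK} when $\ell=\infty$, and it equals $ma$ when $n=0$.

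For an ensemble with temperature $1/\tau>0$ and angular momentum $J$, we define
\begin{equation}\label{F}
F(r,a)=H+\frac{Ja}{\sigma}-\frac{\pi\sigma}{\tau},\qquad\text{so that}\qquad dF=\Big(T-\frac1\tau\Big)dS+(J-\mathcal J)\,d\Omega .
\end{equation}
The pair $(S,\Omega)$ is a coordinate system on $r>0$. Hence the zeros of $\phi=\nabla F$ with $r>0$ are exactly the solutions with $Y\neq0$, $T=1/\tau$ and $\mathcal J=J$. The aligned points with $r>0$ are those with $\mathcal J=J$ and $T>1/\tau$.

The function $F$ is smooth up to and including $r=0$, except on the circle $Y=0$, that is $R=|n|$. We call a state \emph{inner} if $Y<0$ and \emph{outer} if $Y>0$. The winding number of a state is $w=-{\rm ind}\,\phi$, and $W$ is minus the total index.

The metric is Lorentzian if $P>0$ for all $\theta$, that is, if $4|an|<\ell^2$. This is automatic when $\ell=\infty$ or $a=0$. It holds at \emph{every} zero of $\phi$ provided that
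\begin{equation}\label{range}
\ell^2\geq6n^2,\qquad |J|\leq\frac{\ell^4}{16n^2}.
\end{equation}
Indeed, suppose that $4|an|\geq\ell^2$. Then $a^2>2n^2$, so $Y\geq r^2+n^2\geq2|n|r$. Since $b(b+2\lambda)\geq-\lambda^2$, we get $\mathcal B\geq A+Q^2(Y^2-4n^2r^2)/(\sigma^2Y)\geq1$. Therefore $|\mathcal J|\geq|a|\sigma/(2r)>a^2\geq|J|$, and the point is not a zero.

\subsection{Winding number and stability}\label{secstab}
Let $C=T(\partial S/\partial T)_{\mathcal J}$ be the heat capacity and $\mathcal I=(\partial\mathcal J/\partial\Omega)_S$ the moment of inertia. By~\eqref{F}, the Hessian determinant of $F$ in the variables $(S,\Omega)$ is $-\mathcal I\,\partial_ST-(\partial_\Omega T)^2=-\mathcal IT/C$. At a nondegenerate zero with $\mathcal I\neq0$ we thus have
\begin{equation}
w={\rm sgn}(C\,\mathcal I).
\end{equation}
Whenever $\mathcal I>0$ this is the usual rule $w={\rm sgn}\,C$. From~\eqref{J}, with $\partial_r$ taken at fixed $\sigma$,
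\begin{equation}\label{I}
\mathcal I=\frac{\sigma^2}{2r^3}\big(R^2\mathcal B-a^2r\,\partial_r\mathcal B\big),\qquad \partial_r\mathcal B=\frac{8nQ}{\sigma Y}\Big(g+\frac{3nQr}{\sigma}\Big).
\end{equation}
We shall use three consequences.

(a) \emph{If $Q=0$, every state has $\mathcal I>0$.} Here $\mathcal I$ has the sign of $\mathcal B=A+g^2/Y$, so only inner states need attention. Put $z=-Y\in(0,n^2)$. Then $X=z+2r^2$ and $2\sigma/\ell^2<A$, so $T>0$ implies $g^2(z^2+4n^2r^2)/z^2<A(z+3r^2)$. As $z(z+3r^2)<z^2+4n^2r^2$, we find $g^2<Az$, that is, $\mathcal B>0$.

(b) \emph{If $Q\neq0$ and $ngQ\geq0$, every inner state with $a\neq0$ and $aJ\geq0$ has $\mathcal I>0$.} For such a state $\mathcal B=2rJ/(a\sigma)\geq0$ and $\partial_r\mathcal B<0$.

(c) \emph{If $ngQ\geq0$ and $J=0$, every outer state has $\mathcal I>0$.} Here $\mathcal B>0$, which forces $a=0$.

\section{Thermodynamic topological classes}\label{secTTC}
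Let $W_0=1$ if $\ell<\infty$ and $W_0=0$ if $\ell=\infty$. These are the topological numbers of the Reissner-Nordstr\"om-AdS and Reissner-Nordstr\"om black holes~\cite{WLM1}. The classification needs three further ingredients.

The first is the function
\begin{equation}\label{h}
h(a)=(n^2-a^2)\Big(1+\frac{a^2+3n^2}{\ell^2}\Big)-g^2-Q^2\Big(\frac{n^2-a^2}{n^2+a^2}\Big)^2,\qquad 0\leq a\leq|n| .
\end{equation}
It is concave in $a^2$, because the first term is concave and $(n^2-a^2)/(n^2+a^2)$ is nonnegative and convex. The set where $h>0$ is therefore empty or an interval, whose endpoints we call $a_1<a_2$. In the latter case the only zeros of $h$ in $(0,|n|)$ are endpoints of this interval, and they are simple. Note that $h(0)=q_c^2-Q^2-g^2$ and $h(|n|)=-g^2$.

The second is a counting function. We put $N(0)=1$, and for $a>0$ we let $N(a)\in\{0,1,2\}$ be the number of signs $\pm$ for which
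\begin{equation}\label{N}
\pm J(n^2-a^2)+2a\Big[ngQ-\frac{\pi(n^2+a^2)^2}{\tau}\Big]>0 .
\end{equation}

The third matters only if $ngQ<0$ and $|g|<|Q|$. In that case $b$ vanishes at the two points $p_\pm=(r_0,\pm a_0)$ of the circle $Y=0$, where $r_0=-ng/Q$ and $a_0=\sqrt{n^2-r_0^2}$. We define
\begin{equation}\label{Tpm}
e_\pm=\frac1Q\Big(\pm\frac{Jr_0}{a_0}-n^2-\frac{4n^4}{\ell^2}\Big),\qquad
T_\pm=\frac{2r_0^2(1+6n^2/\ell^2)-g^2-e_\pm^2}{8\pi n^2r_0},
\end{equation}
and let $\nu$ be the number of signs for which $T_\pm>1/\tau$. In all other cases $\nu=0$.

We call the parameters \emph{generic} if none of the following holds: $h(0)=0$; $\max h=0$; the left side of~\eqref{N} vanishes at some $a_j\in(0,|n|)$; $ngQ<0$ and $|g|=|Q|$; $T_+$ or $T_-$ equals $1/\tau$.\vskip8pt

\noindent\textbf{Classification Theorem:} For $n\neq0$ and generic $(\tau,J,Q,g)$, the zeros of $\phi$ form a compact subset of the part of $r>0$ where $F$ is smooth, and
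\begin{equation}\label{main}
\boxed{\;W=W_0+N(a_2)-N(a_1)+2\nu\;}
\end{equation}
where $N(a_2)-N(a_1)$ is read as $0$ if $h$ is nowhere positive. If $(Q,g)\neq(0,0)$, the outer and inner states contribute $W_{\rm out}=W_0+\nu$ and $W_{\rm in}=N(a_2)-N(a_1)+\nu$, respectively.\vskip8pt

To prove this, suppose first that $(Q,g)\neq(0,0)$. We apply the rules of Sec.~\ref{secT} to the half-annuli
\begin{equation}
\mathcal D_{\rm in}:\ \delta\leq R\leq\sqrt{n^2-\epsilon},\qquad\qquad \mathcal D_{\rm out}:\ \sqrt{n^2+\epsilon}\leq R\leq L ,
\end{equation}
with $\delta$, $\epsilon$ small and $L$ large. The four steps below examine the parts of their boundaries, and also show that no zero lies outside their interiors.

\paragraph{Step I: The axis.} At $r=0$, Eqs.~\eqref{H} and~\eqref{F} give
\begin{equation}\label{axis}
\phi^r=\frac12\Big(A+\frac{Q^2Y}{\sigma^2}+\frac{g^2}{Y}\Big),\qquad
\phi^a=\frac{J(n^2-a^2)+2a\,(ngQ-\pi\sigma^2/\tau)}{\sigma^2}.
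\end{equation}
For $|a|>|n|$ we have $\phi^r>0$, so there are no zeros and no aligned points. For $|a|<|n|$ we have $\phi^r=h(|a|)/[2(n^2-a^2)]$, which vanishes only at $a=\pm a_j$ with $0<a_j<|n|$. By genericity $\phi^a\neq0$ there, and by~\eqref{N} exactly $N(a_j)$ of the two points are aligned. Since $h$ increases through $a_1$ and decreases through $a_2$, Rule~1 gives a contribution $N(a_1)$ if $a_1>0$, and $-N(a_2)$ if $a_2<|n|$. The case $a_2=|n|$ occurs only for $g=0$, and then $N(a_2)=0$. So the second contribution is $-N(a_2)$ in every case.

\paragraph{Step II: The small arc.} Near the origin $\phi$ is close to the constant vector $\phi(0)$, whose first component is $h(0)/(2n^2)\neq0$. The arc $R=\delta$ is traversed from $\Theta=\pi/2$ to $\Theta=-\pi/2$, so $\alpha$ increases by nearly $\pi$. It makes one net passage through zero if $h(0)>0$, and none if $h(0)<0$. Now $h(0)>0$ means $a_1=0$, and $N(0)=1$. Steps I and II together therefore contribute $N(a_1)-N(a_2)$ to ${\rm Ind}(\mathcal D_{\rm in})$.

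\paragraph{Step III: The large arc.} If $\ell=\infty$, then $\phi=-2\pi\rho/\tau+O(1)$ at large $R$, and there are no zeros or aligned points. If $\ell<\infty$, then $\phi^r=(R^2+2r^2)/(2\ell^2)+O(R)>0$. Along the arc, $\alpha$ then stays in $(-\pi,\pi)$, being positive at $\Theta=-\pi/2$ and negative at $\Theta=\pi/2$. In both cases the contribution is $-W_0$.

\paragraph{Step IV: The circle $Y=0$.} Suppose that points with $r\geq0$, $Y\neq0$ and $\phi=\mu\rho$, $\mu\geq0$, accumulate at a point $p$ of the circle. These points include any zeros, and at each of them $dF=(\mu/2)\,d\sigma$. Three possibilities can be excluded.
\begin{enumerate}
\item If $r>0$ and $b\neq0$ at $p$, then $|e|\to\infty$ by~\eqref{e}. Hence $T\to-\infty$, which contradicts $T\geq1/\tau$.
\item If $r=0$ at $p$ and $g\neq0$, we may use $(r,\sigma)$ as coordinates, since $a\neq0$. Then $\partial_rF=[g^2+o(1)]/(2Y)+O(1)$, which cannot vanish near $p$.
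\item If $r=0$ at $p$ and $g=0$, the same coordinates give
\begin{equation}
\partial_\sigma F=-\frac\pi\tau+o(1)-\frac{2n^2Q^2r^3(\sigma+2Y)}{\sigma^3Y^2}<0 ,
\end{equation}
which contradicts $\mu\geq0$. We have used that $\partial_\sigma(a/\sigma)=X/(2a\sigma^2)$ vanishes at $p$.
\end{enumerate}
So $r>0$ and $b=0$ at $p$, and by genericity $p=p_\pm$. Near these two points we regard $a$ as a function of $(r,Y)$ and write
\begin{equation}
\mathcal J-J=\frac{a\sigma}{2rY}\,E,\qquad E=b(b+2\lambda)+Y\Big(A+\frac{Q^2Y}{\sigma^2}-\frac{2rJ}{a\sigma}\Big).
\end{equation}
At $p_\pm$ the smooth function $E$ vanishes and $\partial_rE=2Q^2r_0/n^2>0$. By the implicit function theorem, each nearby circle $Y={\rm const}$ has exactly one point near $p_\pm$ with $\mathcal J=J$. Along these points $b/Y$ has a finite limit as $Y\to0$. By~\eqref{e} and~\eqref{J}, the limit of $e$ satisfies $J=\pm(a_0/r_0)(n^2+4n^4/\ell^2+eQ)$. Thus $e\to e_\pm$ and, by~\eqref{T}, $T\to T_\pm$.

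For small $|Y|$ such a point is therefore never a zero, and it is aligned exactly when $T_\pm>1/\tau$. Moreover $\partial_\Theta F=r(J-\mathcal J)/\sigma$ and $\partial_\Theta r=-a$, so at this point
\begin{equation}
\partial_\Theta^2F=\frac{a^2}{2Y}\,\partial_rE ,
\end{equation}
which has the sign of $Y$. By Rule~2, each aligned point contributes $-1$, both on the arc $Y=\epsilon$ of $\mathcal D_{\rm out}$ and on the arc $Y=-\epsilon$ of $\mathcal D_{\rm in}$.\vskip8pt

Adding the contributions, we obtain
\begin{equation}
{\rm Ind}(\mathcal D_{\rm out})=-W_0-\nu,\qquad {\rm Ind}(\mathcal D_{\rm in})=N(a_1)-N(a_2)-\nu ,
\end{equation}
which is the assertion. If $Q=g=0$, then $F$ has no pole and we use the single half-annulus $\delta\leq R\leq L$. The axis contributes nothing since $\phi^r=A/2>0$, the small arc contributes $1$, and the large arc $-W_0$. Hence $W=W_0-1$. This agrees with~\eqref{main}, since $a_1=0$ and $a_2=|n|$. The proof is complete.

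The two kinds of terms in~\eqref{main} have different meanings. A jump of $N(a_j)$ occurs when a zero of $\phi$ reaches $r=0$. The limiting black hole has positive entropy $\pi(n^2+a_j^2)$ and no ring singularity, because $a_j<|n|$. This contrasts with the zero-area endpoints studied in~\cite{proj}. A jump of $\nu$ occurs when a state crosses $Y=0$, where $\mathcal I$ diverges and changes sign. It cancels in $W_{\rm out}-W_{\rm in}$, and we do not interpret it as a change of thermal stability. All the applications below have $\nu=0$.

\section{Application}\label{secAp}

\subsection{Lorentzian Kerr-NUT(-AdS) Black Hole}
For $Q=g=0$ we have found $W=W_0-1$ for all $J$ and $\tau$. By (a) of Sec.~\ref{secstab}, this is the usual count by the sign of $C$.

The result can be checked independently. At fixed $\sigma$, the only critical point of $F$ in $|\Theta|<\pi/2$ is a maximum, with value
\begin{equation}
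\sqrt{(\sigma-n^2)\Big(\frac{A^2}{4}+\frac{J^2}{\sigma^2}\Big)}-\frac{\pi\sigma}{\tau}.
\end{equation}
The temperature is the derivative of the square root with respect to $S=\pi\sigma$. It tends to $+\infty$ as $\sigma\to n^2$. As $\sigma\to\infty$ it tends to $0$ if $\ell=\infty$ and to $+\infty$ otherwise. By the endpoint criterion of~\cite{WLM2,AR}, Kerr-NUT is in the class $W^{1-}$ and Kerr-NUT-AdS is in the class $W^{0-}$.

At fixed $a$, Kerr-NUT was placed in the class $W^{0+}$~\cite{AR}. The reason for the difference is that at fixed $J$ Eq.~\eqref{J} gives $|a|\leq2|J|r/n^2$. The smallest black holes therefore stop rotating and are hot, like those of Taub-NUT.

\subsection{Lorentzian Reissner-Nordstr\"om-NUT(-AdS) Black Hole}
Take $a=g=0$ and $Q\neq0$. Then $Q=e(r^2-n^2)/(r^2+n^2)$ and
\begin{equation}
F=\frac r2+\frac{r(r^2+3n^2)}{2\ell^2}+\frac{Q^2r}{2(r^2-n^2)}-\frac{\pi(r^2+n^2)}{\tau}.
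\end{equation}
This is the function used in~\cite{Wu2,AR}. In~\cite{AR} it is differentiated at fixed $e$. That derivative exceeds $2\pi r(T-1/\tau)$ by $4n^2e^2r^2/(r^2+n^2)^3$, so its zeros are not at the Hawking temperature.

At fixed $Q$ the derivative is exactly $2\pi r(T-1/\tau)$. It equals $(q_c^2-Q^2)/(2n^2)$ at $r=0$ and tends to $-\infty$ on both sides of $r=|n|$. At large $r$ it is positive if $\ell<\infty$ and negative if $\ell=\infty$. Counting minima minus maxima gives
\begin{equation}
W=W_0-1\quad\text{for }Q^2<q_c^2,\qquad\qquad W=W_0\quad\text{for }Q^2>q_c^2 ,
\end{equation}
for every $n/\ell$. This agrees with~\eqref{main} at $J=0$. The threshold~\eqref{qc} of~\cite{AR} thus survives, as a threshold for the horizon charge. It is also present without a cosmological constant, where $W=-1$ for $Q^2<n^2$.

\subsection{Lorentzian Kerr-Newman-NUT(-AdS) Black Hole}
Let $gQ=0$, and let $a_*$ be the unique root in $[0,|n|)$ of
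\begin{equation}\label{astar}
2\pi a_*(n^2+a_*^2)^2=\tau|J|\,(n^2-a_*^2).
\end{equation}
It increases from $0$ to $|n|$ as $\tau|J|$ increases from $0$ to $\infty$. By~\eqref{N}, $N(a)=1$ if $a=0$ or $a<a_*$, and $N(a)=0$ if $a>a_*$. We write $A_*=1+(a_*^2+3n^2)/\ell^2$.

\paragraph{Electric case:} For $g=0$, we have $h(a)>0$ exactly when
\[
Q^2<\frac{(n^2+a^2)^2}{n^2-a^2}\Big(1+\frac{a^2+3n^2}{\ell^2}\Big),
\]
and the right side increases from $q_c^2$ to $\infty$. Hence $a_2=|n|$ and $W=W_0-N(a_1)$, that is,
\begin{equation}\label{Qc}
W=\begin{cases}W_0-1,& Q^2<Q_c^2,\\ W_0,& Q^2>Q_c^2,\end{cases}
\qquad\qquad Q_c^2=\frac{(n^2+a_*^2)^2}{n^2-a_*^2}\,A_* .
\end{equation}
The critical charge depends on spin and temperature only through $\tau|J|$. It equals $q_c$ at $J=0$ and grows without bound.

Consequently, for $Q^2>q_c^2$ and any $J\neq0$ there is also a transition at fixed charge. The number $W$ drops from $W_0$ to $W_0-1$ as the temperature falls below
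\begin{equation}
T_c=\frac{|J|\,(n^2-a_1^2)}{2\pi a_1(n^2+a_1^2)^2}.
\end{equation}
For $\ell=\infty$ this is $T_c=|J|/(2\pi a_1Q^2)$, with $a_1^2=\frac12\big(\sqrt{Q^4+8n^2Q^2}-Q^2\big)-n^2$. The state that crosses $r=0$ has $aJ>0$ by~\eqref{axis}, so it has $\mathcal I>0$ by (b). The jump is therefore also a jump in the usual count by the sign of $C$.

\paragraph{Magnetic case:} For $Q=0$ the function $h$ is decreasing, and~\eqref{main} gives
\begin{equation}\label{gc}
W=\begin{cases}W_0-1,& g^2<g_c^2,\\ W_0,& g^2>g_c^2,\end{cases}
\qquad\qquad g_c^2=(n^2-a_*^2)\,A_* .
\end{equation}
Rotation now lowers the critical charge, from $q_c$ towards zero. By (a), all states have $w={\rm sgn}\,C$. The thresholds~\eqref{Qc} and~\eqref{gc} differ because the ensemble fixes the electric charge at the horizon and the magnetic charge at infinity.

\subsection{Lorentzian Dyonic Kerr-Newman-NUT(-AdS) Black Hole}
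For $a>0$, $N(a)=0$ means that $2a[\pi(n^2+a^2)^2/\tau-ngQ]\geq|J|(n^2-a^2)$. If this holds at $a_1$, it holds at $a_2$. Hence $N(a_2)-N(a_1)\neq2$, and
\begin{equation}\label{bounds}
W_0-2\leq W\leq W_0+1\qquad\text{whenever }\nu=0 .
\end{equation}
The two middle values were found above. We now attain both extremes, in examples where \emph{every} state has $\mathcal I>0$. If the states are nondegenerate, $W$ is then the number of states with positive heat capacity minus the number with negative heat capacity.

We take $n=1$, $J=0$ and any $\ell^2\geq6$, including $\ell=\infty$, so that~\eqref{range} holds. Both examples have $gQ>0$. By (b) and (c), only the inner states with $a=0$ need to be checked. For these, $T>0$ reads
\begin{equation}\label{stat}
e^2+g^2<\sigma\Big(1+\frac{3\sigma}{\ell^2}\Big),\qquad e=\frac{Q\sigma+2gr}{Y},\qquad 1<\sigma<2 .
\end{equation}

\paragraph{The value $W_0-2$:} Let $Q=3/2$, $g=1/4$ and $\tau=6\pi$. Then $h(0)\leq3/2-37/16<0$ and $h(1/\sqrt2)\geq3/16>0$, so $0<a_1^2<1/2<a_2^2<1$. The bracket in~\eqref{N} is decreasing and vanishes at $a^2=1/2$. Thus $N(a_1)=2$, $N(a_2)=0$ and $W=W_0-2$.

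There is no static inner state. Indeed, such a state has $e^2+g^2\geq(Q^2+g^2)\sigma^2/Y^2\geq(Q^2+g^2)\sigma^2$, and~\eqref{stat} would give $Q^2+g^2<q_c^2$, contrary to $h(0)<0$. In particular, the dyonic Kerr-Newman-NUT black hole attains $W=-2$.

\paragraph{The value $W_0+1$:} Let $Q=g=1/10$ and $\tau>400\pi$. Then $h(0)>0$, so $N(a_1)=1$. Also $\pi(1+a_2^2)^2/\tau<1/100=gQ$, so $N(a_2)=2$. Thus $W=W_0+1$.

A static inner state has $|e|<2$ by~\eqref{stat}. It also has $b/|Y|=|e|/\sigma$ and $b+2\lambda\leq4/10$. Hence $\mathcal B>1-1/100-8/10>0$, and $\mathcal I>0$ by~\eqref{I}. In particular, the dyonic Kerr-Newman-NUT-AdS black hole attains $W=+2$.\vskip8pt

In both examples the inner states include pairs $(r,\pm a)$ with $a\neq0$ and zero angular momentum, which a static ansatz would miss. The inequalities that determine $W$ are strict, so these values persist on open sets of parameters, including $J\neq0$.

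\section{Conclusion}\label{secConc}
We have determined the topological number of the dyonic Kerr-Newman-NUT(-AdS) family at fixed thermodynamic charges. Formula~\eqref{main} reduces the problem to the roots of one concave function and a few explicit inequalities. The results compare with those of~\cite{AR} as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Black hole & $W$ at fixed $a,e$~\cite{AR} & $W$ at fixed $J,Q,g$\\
\hline
Taub-NUT & $-1$ & $-1$\\
Taub-NUT-AdS & $0$ & $0$\\
Reissner-Nordstr\"om-NUT & $0$ & $-1\to0$ at $Q^2=n^2$\\
Reissner-Nordstr\"om-NUT-AdS & $0\to1$ at $e^2=q_c^2$ & $0\to1$ at $Q^2=q_c^2$\\
Kerr-NUT & $0$ & $-1$\\
Kerr-Newman-NUT & $0$ & $-1\to0$ at $Q^2=Q_c^2$\\
Kerr-NUT-AdS & -- & $0$\\
Kerr-Newman-NUT-AdS & -- & $0\to1$ at $Q^2=Q_c^2$\\
Dyonic Kerr-Newman-NUT, $\nu=0$ & -- & $-2,\,-1,\,0,\,1$\\
Dyonic Kerr-Newman-NUT-AdS, $\nu=0$ & -- & $-1,\,0,\,1,\,2$\\
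\hline
\end{tabular}
\end{center}
Rotation alone never changes the class of a NUT black hole. Together with one charge it makes the transition of~\cite{AR} temperature dependent. Together with two charges it takes an Einstein-Maxwell solution outside the four universal classes.

These statements concern the area entropy at fixed Misner potential, and states with $r>0$. For rotating AdS solutions they refer to the normalization~\eqref{metric}. Outside the range~\eqref{range}, formula~\eqref{main} still gives the total winding number, but some of the zeros it counts may have $4|an|\geq\ell^2$. We have not determined the count with those zeros removed.

\appendix
\section{The first law}
Denote by primes the quantities in the usual form of the solution~\cite{BGHK,BGK}, with the azimuth divided by $\Xi=1-a'^2/\ell^2>0$. The form~\eqref{metric} results from
\begin{equation}
(r',a',n')=\Xi^{1/2}(r,a,n),\quad t'=\Xi^{-1/2}t,\quad m'=\Xi^{3/2}m,\quad (e',g')=\Xi\,(e,g).
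\end{equation}
The gravitational part of the Euclidean action is given in Eq.~(A7) of~\cite{BGHK}. The Maxwell part is the last term of Eq.~(A.11) of~\cite{BGK}, whose magnetic parameter is our $g'/(2n')$. After the rescaling, the action divided by the period of Euclidean time is
\begin{equation}
G=\frac m2-\frac{r(A-1)}{2}-\frac{r\,[(e^2-g^2)Y-4egnr]}{2\sigma^2D}.
\end{equation}
We have $TS=\Delta'/4=-m/2+r(2A-1)/2$. From~\eqref{ids} and~\eqref{SQ},
\begin{equation}\label{A3}
(e^2-g^2)Y-4egnr=\frac{\sigma^2D\,(Q^2D-g^2)}{Y},\qquad \Phi=\frac{rQD}{Y}+\frac{ngX}{\sigma Y}.
\end{equation}
Therefore
\begin{equation}\label{H2}
H=\frac{rA}{2}+\frac{r(g^2+Q^2D)}{2Y}+\frac{ngQX}{\sigma Y},
\end{equation}
which becomes~\eqref{H} on using~\eqref{ids}. Comparison with~\eqref{A3} gives $\partial_QH=\Phi$.

At fixed $\Omega$, the quantity $D=1-4n^2\Omega^2$ is constant, $r^2=\sigma-n^2-\Omega^2\sigma^2$ and $X/\sigma=1-2\Omega^2\sigma$. Hence
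\begin{equation}
\partial_\sigma r=\frac{X}{2r\sigma},\qquad \partial_\sigma\frac rY=-\frac{\sigma D}{2rY^2},\qquad \partial_\sigma\frac{X}{\sigma Y}=-\frac{D}{Y^2},
\end{equation}
and so
\begin{equation}
4r\sigma\,\partial_\sigma H=XA+\frac{2r^2\sigma}{\ell^2}-\frac{\sigma^2D(g^2+Q^2D)+4ngQr\sigma D}{Y^2}.
\end{equation}
Since $eY=Q\sigma D+2gnr$, the last fraction equals $e^2+g^2$. By~\eqref{T}, $\partial_SH=T$.

Finally, at fixed $\sigma$ we have $\partial_\Omega r=-a\sigma/r$. Thus $-\partial_\Omega H=(a\sigma/r)\,\partial_rH$, and differentiating~\eqref{H} at fixed $\sigma$ yields~\eqref{J}.

\begin{thebibliography}{99}
\bibitem{WLM1} S.-W. Wei, Y.-X. Liu and R.B. Mann, \emph{Black hole solutions as topological thermodynamic defects}, Phys. Rev. Lett. {\bf 129} (2022) 191101.
\bibitem{WLM2} S.-W. Wei, Y.-X. Liu and R.B. Mann, \emph{Universal topological classifications of black hole thermodynamics}, arXiv:2409.09333.
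\bibitem{WLWM} D. Wu, W. Liu, S.-Q. Wu and R.B. Mann, \emph{Novel topological classes in black hole thermodynamics}, arXiv:2411.10102.
\bibitem{trans} D. Wu, S.-Y. Gu, X.-D. Zhu, Q.-Q. Jiang and S.-Z. Yang, \emph{Topological classes of thermodynamics of the static multi-charge AdS black holes in gauged supergravities: novel temperature-dependent thermodynamic topological phase transition}, JHEP {\bf 06} (2024) 213.
\bibitem{proj} D. Wu, \emph{Projections and topological classification of black hole thermodynamics}, arXiv:2607.07364.
\bibitem{Wu1} D. Wu, \emph{Classifying topology of consistent thermodynamics of the four-dimensional neutral Lorentzian NUT-charged spacetimes}, Eur. Phys. J. C {\bf 83} (2023) 365.
\bibitem{Wu2} D. Wu, \emph{Consistent thermodynamics and topological classes for the four-dimensional Lorentzian charged Taub-NUT spacetimes}, Eur. Phys. J. C {\bf 83} (2023) 589.
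\bibitem{AR} M. Azreg-A\"{\i}nou and M. Rizwan, \emph{Thermodynamic topological classes of family of black holes with NUT-charge}, JCAP {\bf 05} (2025) 091 [arXiv:2502.13914].
\bibitem{review} S.-W. Wei and Y.-X. Liu, \emph{Topology of black hole thermodynamics: A brief review}, arXiv:2605.00037.
\bibitem{hot} \emph{Thermodynamic topology of hot NUT-Kerr-Newman-Kasuya-Anti-de Sitter black hole}, as cited in~\cite{WW}.
\bibitem{HKM} R.A. Hennigar, D. Kubiz\v{n}\'ak and R.B. Mann, \emph{Thermodynamics of Lorentzian Taub-NUT spacetimes}, Phys. Rev. D {\bf 100} (2019) 064055.
\bibitem{BGHK} A. Ballon Bordo, F. Gray, R.A. Hennigar and D. Kubiz\v{n}\'ak, \emph{The first law for rotating NUTs}, Phys. Lett. B {\bf 798} (2019) 134972 [arXiv:1905.06350].
\bibitem{BGK} A. Ballon Bordo, F. Gray and D. Kubiz\v{n}\'ak, \emph{Thermodynamics of rotating NUTty dyons}, JHEP {\bf 05} (2020) 084 [arXiv:2003.02268].
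\bibitem{Nam} C.H. Nam, \emph{Thermodynamic topology of black holes and an invariant of spacetime}, preprint.
\bibitem{Milnor} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia (1965).
\bibitem{Morse} M. Morse, \emph{Singular points of vector fields under general boundary conditions}, Amer. J. Math. {\bf 51} (1929) 165.
\bibitem{GP} J.B. Griffiths and J. Podolsk\'y, \emph{A new look at the Pleba\'nski-Demia\'nski family of solutions}, Int. J. Mod. Phys. D {\bf 15} (2006) 335.
\bibitem{Gao} Y. Gao, Z. Di and S. Gao, \emph{General mass formulas for charged Kerr-AdS black holes}, arXiv:2304.10290.
\bibitem{RR} N.H. Rodr\'{\i}guez and M.J. Rodriguez, \emph{First law for Kerr Taub-NUT AdS black holes}, JHEP {\bf 10} (2022) 044.
\bibitem{WW} D. Wu and S.-Q. Wu, \emph{Multihair thermodynamics of Kerr-Newman-NUT-AdS$_4$ spacetimes}, arXiv:2606.03958.
\end{thebibliography}
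\end{document}
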